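\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Short proofs for nonlocal functionals]{Short proofs of the asymptotic bounds\\
for nonlocal functionals in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahti, Pinamonti, and Zhou showed that three classes of nonlocal functionals on a
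doubling metric measure space with a Poincar\'e inequality are asymptotically comparable
to the Sobolev energy or the total variation. We give a short, self-contained proof of
their three theorems, based on a single quantity, the mean difference quotient over a ball.
The proof does not invoke a Bourgain--Brezis--Mironescu theorem, discrete convolutions,
Sobolev--Poincar\'e inequalities, or the theorems of Cheeger and Keith--Zhong.
It also removes the assumptions of Ahlfors regularity and of strong extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a smooth bounded domain, let $1\le p<\infty$, and let $\rho_i$ be
radial probability densities concentrating at the origin. For every $f\in L^p(\Om)$,
\[
\lim_{i\to\infty}\int_\Om\int_\Om\frac{|f(x)-f(y)|^p}{|x-y|^p}\rho_i(x-y)\,dx\,dy
=K_{p,n}E_p(f,\Om),
\]
where the energy $E_p(f,\Om)$ is $\int_\Om|\nabla f|^p\,dx$ if $p>1$ and the total
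variation $\Vert Df\Vert(\Om)$ if $p=1$. This is the BBM formula of
Bourgain--Brezis--Mironescu \cite{BBM} and D\'avila \cite{Dav}. Convex variants were
studied by Leoni--Spector \cite{LS} and Brezis--Nguyen \cite{BN1}, and nonconvex ones by
Nguyen \cite{Ng} and Brezis--Nguyen \cite{BN2}.

In a metric measure space $(X,d,\mu)$ one replaces $|\nabla f|$ by the minimal $p$-weak
upper gradient $g_f$, and asks for comparability instead of equality. Results of this type
were obtained by Di Marino--Squassina \cite{DMS}, and for general mollifiers by
Lahti--Pinamonti--Zhou \cite{LPZ1}. In \cite{LPZ2} the latter authors went on to treat the
functionals
\begin{align*}
\Psi_{p,i}(f,\Om)&:=\left(\int_\Om\int_\Om\frac{|f(x)-f(y)|^{p+\eps_i}}{d(x,y)^{p+\eps_i}}
\rho_i(x,y)\,d\mu(x)\,d\mu(y)\right)^{p/(p+\eps_i)},\quad \eps_i\searrow0,\\
\Phi_{p,q,i}(f,\Om)&:=\int_\Om\left[\int_\Om\frac{|f(x)-f(y)|^{pq}}{d(x,y)^{pq}}
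\rho_i(x,y)\,d\mu(x)\right]^{1/q}d\mu(y),\\
\Lambda_{p,\delta}(f,\Om)&:=\int_\Om\int_\Om
\frac{\delta^p\varphi(|f(x)-f(y)|/\delta)}{\mu(B(x,d(x,y)))\,d(x,y)^p}\,d\mu(x)\,d\mu(y),
\quad\delta>0.
\end{align*}

Our purpose is to give a simpler proof of the three main theorems of \cite{LPZ2}, in the
following slightly stronger form. In all three, $X$ is complete and connected, $\mu$ is
doubling, $\Om\subset X$ is open and bounded, and $1\le p<\infty$. The conditions on
$\rho_i$ and $\varphi$ are those of \cite{LPZ2}, and are recalled in
Section~\ref{sec:def}.

\begin{theorem}\label{thm:Psi}
If the mollifiers satisfy \eqref{eq:minor} and $f\in L^p(\Om)$, then
\[
C_1E_p(f,\Om)\le\liminf_{i\to\infty}\Psi_{p,i}(f,\Om).
\]
If they satisfy \eqref{eq:major}, $X$ supports a $(1,p)$-Poincar\'e inequality, $\Om$ is a
$q$-extension domain for some $p<q<\infty$, and $f\in\widehat N^{1,q}(\Om)$, then
\[
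\limsup_{i\to\infty}\Psi_{p,i}(f,\Om)\le C_2E_p(f,\Om).
\]
\end{theorem}

\begin{theorem}\label{thm:Phi}
Let $1<q<\infty$. If the mollifiers satisfy \eqref{eq:minor}, with exponent either $p$ or
$q$, and $f\in L^p(\Om)$, then
\[
C_1E_p(f,\Om)\le\liminf_{i\to\infty}\Phi_{p,q,i}(f,\Om).
\]
If they satisfy \eqref{eq:major}, $X$ supports a $(1,p)$-Poincar\'e inequality, $\Om$ is a
$pq$-extension domain, and $f\in\widehat N^{1,pq}(\Om)$, then
\[
\limsup_{i\to\infty}\Phi_{p,q,i}(f,\Om)\le C_2E_p(f,\Om).
\]
\end{theorem}

\begin{theorem}\label{thm:Lambda}
Let $\varphi$ satisfy \eqref{eq:phi}. If $f\in L^p(\Om)$, then
\[
C_1E_p(f,\Om)\le\limsup_{\delta\to0}\Lambda_{p,\delta}(f,\Om).
\]
Suppose that $X$ supports a $(1,p)$-Poincar\'e inequality. If $p>1$ and
$f\in\widehat N^{1,p}(X)$, or if $p=1$ and $f\in\widehat N^{1,q}(X)$ for some
$1<q<\infty$, then
\[
\limsup_{\delta\to0}\Lambda_{p,\delta}(f,\Om)\le C_2E_p(f,\Om).
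\]
\end{theorem}

In each theorem, $C_1>0$ depends only on $p$, the doubling constant, and the constant
$C_\rho$ or $C_\varphi$ attached to the functional. The constant $C_2$ depends in addition
on the constants in the Poincar\'e inequality.

\begin{remark}
These statements contain those of \cite{LPZ2}. There, the lower bound in
Theorem~\ref{thm:Lambda} is proved for Ahlfors regular $\mu$, and the upper bound in
Theorem~\ref{thm:Psi} for domains with a strong extension property for both $p$ and $q$.
\end{remark}

All six inequalities will be derived from the \emph{mean difference quotient}
\begin{equation}\label{eq:m}
m_r^\Om f(y):=\frac{1}{r\,\mu(B(y,r))}\int_{B(y,r)\cap\Om}|f(x)-f(y)|\,d\mu(x).
\end{equation}

The lower bounds in \cite{LPZ2} have three different proofs. The one for $\Psi$ quotes the
BBM theorem of \cite{LPZ1}. The one for $\Phi$ constructs discrete convolutions from
coverings and partitions of unity. The one for $\Lambda$ passes through an auxiliary
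functional with exponent $p+\eps$ to fractional seminorms, and then quotes \cite{LPZ1}.
Here we observe that $m_r^\Om f$ bounds pointwise the slope of an explicit smoothing
of $f$. The bounds for $\Psi$ and $\Phi$ then follow from H\"older's inequality, and the
bound for $\Lambda$ follows by comparing an integral in $d\delta/\delta$ with an integral
in $dr/r$.

The upper bounds in \cite{LPZ2} rest on \cite{LPZ1}, Sobolev--Poincar\'e inequalities, the
Keith--Zhong theorem \cite{KZ}, a comparison of minimal weak upper gradients for different
exponents that comes from Cheeger \cite{Che}, and a comparison of $g_f\,d\mu$ with
$\Vert Df\Vert$ from \cite{HKLL}. We use none of these. We treat $\Psi$ and $\Phi$
together as mixed norms, and apply the Hardy--Littlewood theorem to control
$\sup_r m_r^Xf$. Only the case $p>1$ of Theorem~\ref{thm:Lambda} needs more, namely
Lemma~\ref{lem:critical}, which we prove directly in less than a page.

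\begin{remark}
Several ingredients are due to others. Estimates like Lemma~\ref{lem:lower} are well
known, see \cite{KM,DMS,LPZ1}. The idea of integrating $\Lambda_{p,\delta}$ in $\delta$ is
Nguyen's \cite{Ng}, with the weight $\eps\delta^{\eps-1}$, and it is followed in
\cite{BN2,DMS,LPZ2}. Logarithmically normalized BBM kernels appear in \cite{Bre}.
The maximal function $\sup_rm_r^Xf$ is Calder\'on's \cite{Cal}, and
Lemma~\ref{lem:sharp} is a standard telescoping argument, see \cite{Haj,HK}. The passage
from a pointwise inequality to the upper bound for $\Lambda$ is again from \cite{Ng},
localized to small scales as in \cite{LPZ2}.

Lemma~\ref{lem:critical} is a known consequence of \cite{KZ}. Our proof borrows the
averaging of Lipschitz extensions from \cite{KZ}, and the absorption with a factor
$N^{1-p}$ from Kinnunen--Lehrb\"ack--V\"ah\"akangas--Zhong \cite{KLVZ}. Since we need only
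a global estimate at the exponent $p$, the geodesic metric, Whitney coverings and stopping
times of \cite{KLVZ} can be left out.
\end{remark}

\begin{remark}
More is known for the step function $\varphi=\chi_{(1,\infty)}$ and $\Om=X$. For $p>1$, both
bounds of Theorem~\ref{thm:Lambda} are proved in \cite{DMS} in doubling spaces with a
Poincar\'e inequality. Hyt\"onen--Yang--Yuan--Zhao \cite{HYYZ} estimate
$\sup_\delta\Lambda_{p,\delta}$ from below in doubling spaces, by way of a localized BBM
theorem. Assuming a Poincar\'e inequality, Dai--Hyt\"onen--Yang--Yuan--Zhao \cite{DHYYZ}
obtain the lower bound with $\liminf$ in place of $\limsup$, using curve estimates and
dyadic arguments. Our proof does not give that refinement.
\end{remark}

Section~\ref{sec:def} contains the definitions and the standard facts that we take for
granted. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in
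Section~\ref{sec:upper}.

\section{Notation and definitions}\label{sec:def}

The space $(X,d)$ is complete and connected and has at least two points. The measure $\mu$
is Borel regular, and $0<\mu(2B)\le C_d\mu(B)<\infty$ for all open balls $B=B(x,r)$, where
$tB:=B(x,tr)$. Then closed bounded sets are compact and points have measure zero
\cite[Chapter 3]{BB}, so the diagonal can be ignored in double integrals. We fix
$1\le p<\infty$ and a nonempty bounded open set $\Om$. We write $u_B=\fint_Bu\,d\mu$ for
the mean value, $\M u(x):=\sup_{r>0}\fint_{B(x,r)}|u|\,d\mu$, and
\[
\Lip u(y):=\limsup_{z\to y}\frac{|u(z)-u(y)|}{d(z,y)}.
\]

Let $W\subset X$ be open. A Borel function $g\ge0$ is an upper gradient of $u$ in $W$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve $\gamma$ in $W$
with endpoints $x,y$. The space $N^{1,p}(W)$ consists of the functions in $L^p(W)$ with an
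upper gradient in $L^p(W)$, and $\widehat N^{1,p}(W)$ of the functions that agree a.e.\
with one of these. Local spaces are defined as usual. The symbol $g_u$ always denotes the
minimal $p$-weak upper gradient for our fixed $p$; see \cite[Chapter 2]{BB}. It depends
only on the a.e.\ class of $u$, and it lies a.e.\ below every upper gradient in
$L^p_\loc$. In particular, if $s\ge p$ and $u\in\widehat N^{1,s}(X)$, then
$u\in\widehat N^{1,p}_\loc(X)$ and $g_u\in L^s(X)$. In pointwise formulas such as
\eqref{eq:m} we use any real-valued Borel representative. For $s>1$, we call $\Om$ an
$s$-extension domain if every function in $\widehat N^{1,s}(\Om)$ extends to one in
$\widehat N^{1,s}(X)$.

The total variation of $u\in L^1_\loc(W)$ is
\[
\Vert Du\Vert(W):=\inf\Big\{\liminf_{k\to\infty}\int_Wg_{u_k}\,d\mu\colon
u_k\in N^{1,1}_\loc(W),\ u_k\to u\text{ in }L^1_\loc(W)\Big\},
\]
with minimal $1$-weak upper gradients. We set $E_1(u,W):=\Vert Du\Vert(W)$. For $p>1$ we
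set $E_p(u,W):=\int_Wg_u^p\,d\mu$ if $u\in\widehat N^{1,p}(W)$, and $E_p(u,W):=\infty$
otherwise.

We use the following standard facts.
\begin{itemize}
\item[(F1)] For $u,v\in\widehat N^{1,p}_\loc(W)$ and $a,b\in\R$ we have
$g_{au+bv}\le|a|g_u+|b|g_v$ a.e., and $g_u=g_v$ a.e.\ on $\{u=v\}$. Restriction to an open
subset does not change $g_u$. If $u$ is locally Lipschitz, then $g_u\le\Lip u$ a.e.
See \cite[Chapters 1 and 2]{BB}.
\item[(F2)] The total variation extends from open sets to a Borel measure
\cite[Theorem 3.4]{Mir}.
\item[(F3)] If $u_k\to u$ in $L^p(W)$, then $E_p(u,W)\le\liminf_kE_p(u_k,W)$. For
$u\in L^p(W)$, the energy $E_p(u,W)$ is the supremum of $E_p(u,U)$ over open sets
$U\Subset W$. For $p=1$ this follows from the definition and (F2). For $p>1$ see
\cite[Section 7.3]{HKST} and \cite[Lemma 2.23]{BB}.
\item[(F4)] The Lebesgue differentiation theorem holds, and $\M$ is of weak type $(1,1)$
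and bounded on $L^s(X)$ for $s>1$. A real-valued Lipschitz function on a subset of $X$
extends to $X$ with the same constant. See \cite[Chapters 3 and 4]{HKST}.
\end{itemize}

The space supports a $(1,p)$-Poincar\'e inequality if there are $C_P>0$ and $\lambda\ge1$
such that
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\mu\le C_Pr\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
whenever $B$ is a ball of radius $r$ and $g$ is an upper gradient of $u\in L^1(X)$.
Then \eqref{eq:PI} also holds for $u\in\widehat N^{1,p}_\loc(2\lambda B)$ and $g=g_u$. To
see this, multiply $u$ by a Lipschitz cutoff that equals $1$ on $\lambda B$ and has compact
support in $2\lambda B$, and approximate the minimal weak upper gradient of the product in
$L^p$ by upper gradients \cite[Lemma 1.46]{BB}.

The mollifiers are measurable functions $\rho_i\ge0$ on $X\times X$. With a constant
$C_\rho\ge1$, the lower condition is that for some $r_i\searrow0$,
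\begin{equation}\label{eq:minor}
\rho_i(x,y)\ge C_\rho^{-1}\Big(\frac{d(x,y)}{r_i}\Big)^p\,
\frac{\chi_{B(y,r_i)}(x)}{\mu(B(y,r_i))}.
\end{equation}
The upper condition is that
\begin{equation}\label{eq:major}
\rho_i(x,y)\le\sum_{j\in\Z}d_{i,j}
\frac{\chi_{B(y,2^{j+1})\setminus B(y,2^j)}(x)}{\mu(B(y,2^{j+1}))},
\end{equation}
where $d_{i,j}\ge0$, $\sum_jd_{i,j}\le C_\rho$, and $\lim_{i\to\infty}\sum_{j\ge J}d_{i,j}=0$
for each $J\in\Z$.

To treat $\Psi$ and $\Phi$ together, put $\Delta f(x,y):=|f(x)-f(y)|/d(x,y)$ and
\[
\Vert R\Vert_i:=\bigg(\int_\Om\Big[\int_\Om|R(x,y)|^{\beta_i}\rho_i(x,y)\,d\mu(x)
\Big]^{\alpha_i/\beta_i}d\mu(y)\bigg)^{1/\alpha_i}.
\]
This is a seminorm, by Minkowski's inequality, and
\begin{equation}\label{eq:mixed}
\Vert\Delta f\Vert_i^p=
\begin{cases}
\Psi_{p,i}(f,\Om)&\text{if }\alpha_i=\beta_i=p+\eps_i,\\
\Phi_{p,q,i}(f,\Om)&\text{if }\alpha_i=p,\ \beta_i=pq.
\end{cases}
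\end{equation}
In both cases $p\le\alpha_i\le\beta_i$ and $\alpha_i\to p$.

The assumption on $\varphi\colon[0,\infty)\to[0,\infty)$ is that
\begin{equation}\label{eq:phi}
\varphi\text{ is nondecreasing and bounded, and }\
C_\varphi^{-1}\le\int_0^\infty\varphi(t)t^{-1-p}\,dt\le C_\varphi .
\end{equation}
This forces $\varphi(0)=0$. Exchanging the names of $x$ and $y$, we can write
\[
\Lambda_{p,\delta}(f,\Om)=\int_\Om\int_\Om
\delta^p\varphi\Big(\frac{|f(x)-f(y)|}{\delta}\Big)\kappa(x,y)\,d\mu(x)\,d\mu(y),
\]
where $\kappa(x,y):=\mu(B(y,d(x,y)))^{-1}d(x,y)^{-p}$.

The letter $C$ denotes constants that depend only on $p$ and $C_d$, and in
Section~\ref{sec:upper} also on $C_P$ and $\lambda$.

\section{Lower bounds}\label{sec:lower}

No Poincar\'e inequality is assumed in this section. We abbreviate $m_r:=m_r^\Om f$.

\begin{lemma}\label{lem:lower}
If $f\in L^p(\Om)$, then
$E_p(f,\Om)\le C\liminf_{r\to0}\Vert m_r\Vert_{L^p(\Om)}^p$.
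\end{lemma}

\begin{proof}
Extend $f$ by zero. Let $k_y(x):=(r/2-d(x,y))_+$ and
\[
K(y):=\int_Xk_y\,d\mu,\qquad f_r(y):=\frac1{K(y)}\int_Xk_yf\,d\mu .
\]
Since $k_y\ge r/4$ on $B(y,r/4)$, we have $K(y)\ge r\mu(B(y,r))/(4C_d^2)$. Since
$|k_z-k_y|\le d(z,y)$, the functions $K$ and $f_r$ are locally Lipschitz.

Let $U\Subset\Om$ be open, and let $r$ be so small that $B(y,r)\subset\Om$ for all
$y\in U$. For $y\in U$,
\begin{equation}\label{eq:approx}
|f_r(y)-f(y)|\le\frac{r}{2K(y)}\int_{B(y,r)}|f-f(y)|\,d\mu\le Cr\,m_r(y).
\end{equation}
As $\int_Xk_y\,(f-f_r(y))\,d\mu=0$, we also have
\[
f_r(z)-f_r(y)=\frac1{K(z)}\int_X(k_z-k_y)\,(f-f_r(y))\,d\mu .
\]
The integrand vanishes outside $B(y,r)$ when $d(z,y)<r/2$. Dividing by $d(z,y)$, letting
$z\to y$, and using \eqref{eq:approx}, we obtain
\[
\Lip f_r(y)\le\frac1{K(y)}\int_{B(y,r)}|f-f_r(y)|\,d\mu\le C\,m_r(y).
\]
Thus $E_p(f_r,U)\le C\Vert m_r\Vert^p_{L^p(\Om)}$. We may assume that the lower limit in
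the statement is finite. Along a sequence $r\to0$ that realizes it, $f_r\to f$ in $L^p(U)$
by \eqref{eq:approx}. The lemma now follows from the two parts of (F3).
\end{proof}

\subsection{Lower bounds of Theorems \ref{thm:Psi} and \ref{thm:Phi}}

\begin{proof}
Condition \eqref{eq:minor} remains true when its exponent is increased, because
$d(x,y)<r_i$ on $B(y,r_i)$. So under the assumptions of either theorem, it holds with the
exponent $\beta_i$ from \eqref{eq:mixed}. By H\"older's inequality,
\begin{align*}
\int_\Om\Delta f(x,y)^{\beta_i}\rho_i(x,y)\,d\mu(x)
&\ge\frac{C_\rho^{-1}}{\mu(B(y,r_i))}\int_{B(y,r_i)\cap\Om}
\frac{|f(x)-f(y)|^{\beta_i}}{r_i^{\beta_i}}\,d\mu(x)\\
&\ge C_\rho^{-1}m_{r_i}(y)^{\beta_i}.
\end{align*}
Hence
\[
\Vert\Delta f\Vert_i\ge C_\rho^{-1}\Vert m_{r_i}\Vert_{L^{\alpha_i}(\Om)}
\ge C_\rho^{-1}\mu(\Om)^{1/\alpha_i-1/p}\Vert m_{r_i}\Vert_{L^p(\Om)}.
\]
Since $\alpha_i\to p$, Lemma~\ref{lem:lower} gives both lower bounds.
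\end{proof}

\subsection{Lower bound of Theorem \ref{thm:Lambda}}

\begin{proof}
The truncations of $f$ converge to $f$ in $L^p(\Om)$, and truncation does not increase
$\Lambda_\delta:=\Lambda_{p,\delta}(f,\Om)$. By (F3) we may therefore assume that
$|f|\le L/2$ for some $L>0$. We may also assume that
$\limsup_{\delta\to0}\Lambda_\delta<\infty$. As $\delta^{-p}\Lambda_\delta$ is
nonincreasing in $\delta$, the function $\Lambda_\delta$ is then bounded on bounded
subsets of $(0,\infty)$.

Choose $T>1$ with $\int_{1/T}^T\varphi(t)t^{-1-p}\,dt\ge1/(2C_\varphi)$, and let $0<a<TL$.
Then
\begin{equation}\label{eq:scalar}
\tau^p\le(Ta)^p+2C_\varphi\int_a^{TL}\delta^p\varphi(\tau/\delta)\,\frac{d\delta}\delta
\qquad\text{for }0\le\tau\le L.
\end{equation}
This is clear if $\tau\le Ta$. If $\tau>Ta$, the integral equals
$\tau^p\int_{\tau/(TL)}^{\tau/a}\varphi(t)t^{-1-p}\,dt$, and this interval of integration
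contains $[1/T,T]$.

By H\"older's inequality,
\[
m_r(y)^p\le\frac1{r^p\mu(B(y,r))}\int_{B(y,r)\cap\Om}|f(x)-f(y)|^p\,d\mu(x).
\]
Insert \eqref{eq:scalar} with $\tau=|f(x)-f(y)|$, and integrate over
$\Om\times(a,\infty)$ against $d\mu(y)\,dr/r$. Since
\[
\int_a^\infty\frac{(Ta)^p}{r^p}\,\frac{dr}r\le T^p
\qquad\text{and}\qquad
\int_{d(x,y)}^\infty\frac1{r^p\mu(B(y,r))}\,\frac{dr}r\le\kappa(x,y),
\]
Tonelli's theorem gives
\[
\int_a^\infty\Vert m_r\Vert_{L^p(\Om)}^p\,\frac{dr}r
\le T^p\mu(\Om)+2C_\varphi\int_a^{TL}\Lambda_\delta\,\frac{d\delta}\delta .
\]
Dividing by $\log(1/a)$ and letting $a\to0$, we get
\[
\liminf_{r\to0}\Vert m_r\Vert_{L^p(\Om)}^p\le2C_\varphi\limsup_{\delta\to0}\Lambda_\delta ,
\]
and Lemma~\ref{lem:lower} finishes the proof.
\end{proof}

\section{Upper bounds}\label{sec:upper}

From now on $X$ supports a $(1,p)$-Poincar\'e inequality. For $u\in L^1_\loc(X)$ and
$0<r\le\infty$, let
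\[
u_r^\#:=2C_d^2\sup_{0<t<2r}m_t^Xu,\qquad u^\#:=u^\#_\infty,\qquad
u_0^\#:=\lim_{r\to0}u_r^\#,
\]
where $m_t^Xu$ is given by \eqref{eq:m} with $X$ in place of $\Om$. These functions are
measurable, since $m_t^Xu$ is left continuous in $t$. The map $u\mapsto u^\#$ is sublinear.

\begin{lemma}\label{lem:sharp}
Let $u\in\widehat N^{1,p}_\loc(X)$ and $0<r\le\infty$. Then
\begin{gather}
|u(x)-u(y)|\le d(x,y)\big(u_r^\#(x)+u_r^\#(y)\big)\quad\text{whenever }0<d(x,y)<r,
\label{eq:H}\\
u^\#\le C(\M g_u^p)^{1/p}\quad\text{a.e.},\label{eq:max}\\
\int_\Om(u_0^\#)^p\,d\mu\le CE_p(u,\Om).\label{eq:zero}
\end{gather}
\end{lemma}

\begin{proof}
Let $t=d(x,y)$. The ball $B=B(x,t)$ satisfies $B\subset B(y,2t)\subset4B$, so
\[
|u(x)-u(y)|\le\fint_B|u-u(x)|\,d\mu+\fint_B|u-u(y)|\,d\mu
\le t\,m_t^Xu(x)+2C_d^2t\,m_{2t}^Xu(y).
\]
This proves \eqref{eq:H}.

If $p>1$, put $w:=g_u$. If $p=1$, then $\Vert Du\Vert(W)\le\int_Wg_u\,d\mu$ for all open
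$W$, so by (F2) and the Radon--Nikodym theorem, $d\Vert Du\Vert=w\,d\mu$ with
$0\le w\le g_u$. In both cases $E_p(u,\Om)=\int_\Om w^p\,d\mu$, and for every ball $B$ of
radius $t$,
\[
\fint_B|u-u_B|\,d\mu\le Ct\Big(\fint_{2\lambda B}w^p\,d\mu\Big)^{1/p}.
\]
For $p=1$ this follows by applying \eqref{eq:PI} to the approximating functions in the
definition of $\Vert Du\Vert(2\lambda B)$. Now let $y$ be a Lebesgue point of $u$, let
$t>0$, and let $B_k:=B(y,2^{-k}t)$. Then
\begin{align*}
m_t^Xu(y)&\le\frac1t\fint_{B_0}|u-u_{B_0}|\,d\mu+\frac1t\sum_{k\ge0}|u_{B_{k+1}}-u_{B_k}|\\
&\le\frac Ct\sum_{k\ge0}\fint_{B_k}|u-u_{B_k}|\,d\mu
\le C\sup_{0<\tau\le2\lambda t}\Big(\fint_{B(y,\tau)}w^p\,d\mu\Big)^{1/p}.
\end{align*}
Taking the supremum over $t$ gives \eqref{eq:max}. Letting $t\to0$ gives $u_0^\#\le Cw$
a.e., and hence \eqref{eq:zero}.
\end{proof}

By \eqref{eq:max} and the boundedness of $\M$ on $L^{s/p}(X)$,
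\begin{equation}\label{eq:Ls}
f^\#\in L^s(X)\qquad\text{if }f\in\widehat N^{1,s}(X)\text{ and }p<s<\infty.
\end{equation}

\subsection{Upper bounds of Theorems \ref{thm:Psi} and \ref{thm:Phi}}

\begin{proof}
Let $s:=q$ for Theorem~\ref{thm:Psi} and $s:=pq$ for Theorem~\ref{thm:Phi}. Then $s>p$, and
$\alpha_i\le\beta_i\le s$ for large $i$. Extend $f$ to a function in
$\widehat N^{1,s}(X)$, and put
\[
h:=f_0^\#,\qquad R(x,y):=\big(\Delta f(x,y)-2h(y)\big)_+ .
\]
By \eqref{eq:Ls} and dominated convergence, $f_t^\#\to h$ in $L^s(X)$ as $t\to0$.
Condition \eqref{eq:major} gives $\int_X\rho_i(x,y)\,d\mu(x)\le C_\rho$. Since
$\Delta f(x,y)\le2h(y)+R(x,y)$, the inequalities of Minkowski and H\"older yield
\[
\Vert\Delta f\Vert_i\le2C_\rho\Vert h\Vert_{L^{\alpha_i}(\Om)}
+C_\rho(1+\mu(\Om))\Big(\int_\Om\int_\Om R^s\rho_i\,d\mu\,d\mu\Big)^{1/s}.
\]
The first term tends to $2C_\rho\Vert h\Vert_{L^p(\Om)}$, because $h^{\alpha_i}\le1+h^s$.
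In view of \eqref{eq:mixed} and \eqref{eq:zero}, it remains to show that the double
integral tends to zero. By \eqref{eq:major} it is at most
\[
\sum_{j\in\Z}d_{i,j}\,\omega(2^{j+1}),\qquad\text{where }\
\omega(t):=\int_\Om\fint_{B(y,t)}R(x,y)^s\,d\mu(x)\,d\mu(y).
\]
By the conditions on $d_{i,j}$, it suffices to prove that $\omega$ is bounded and that
$\omega(t)\to0$ as $t\to0$.

Let $\psi\in C_c(X)$. By \eqref{eq:H}, for almost all pairs with $d(x,y)<t$,
\[
R(x,y)\le|f_t^\#-\psi|(x)+|f_t^\#-\psi|(y)+2|h-\psi|(y)+|\psi(x)-\psi(y)|.
\]
For such pairs $\mu(B(x,t))\le C_d\mu(B(y,t))$, so Tonelli's theorem gives
\[
\int_X\fint_{B(y,t)}v\,d\mu\,d\mu(y)\le C_d\int_Xv\,d\mu\qquad\text{for }v\ge0 .
\]
Therefore
\begin{align*}
\omega(t)^{1/s}&\le(C_d+1)\Vert f_t^\#-\psi\Vert_{L^s(X)}+2\Vert h-\psi\Vert_{L^s(X)}\\
&\qquad+\mu(\Om)^{1/s}\sup_{d(x,y)<t}|\psi(x)-\psi(y)|.
\end{align*}
The choice $\psi=0$ shows that $\omega$ is bounded. For general $\psi$, the right-hand side
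tends to $(C_d+3)\Vert h-\psi\Vert_{L^s(X)}$ as $t\to0$. This can be made arbitrarily
small, since $C_c(X)$ is dense in $L^s(X)$.
\end{proof}

\subsection{Upper bound of Theorem \ref{thm:Lambda}}

We first extend \eqref{eq:Ls} to the endpoint $s=p>1$.

\begin{lemma}\label{lem:critical}
If $p>1$ and $f\in\widehat N^{1,p}(X)$, then $f^\#\in L^p(X)$.
\end{lemma}

\begin{proof}
Write $g:=g_f$, and for $j\in\Z$ let
\[
U_j:=\{f^\#>2^j\},\qquad G_j:=f^\#\chi_{U_j},\qquad a_j:=2^{jp}\mu(U_j).
\]
By \eqref{eq:max} and the weak type inequality, $A:=\sup_ja_j<\infty$. In particular
$f^\#<\infty$ a.e. We have to show that $\sum_ja_j<\infty$.

By \eqref{eq:H}, the restriction of $f$ to $X\setminus U_j$ is $2^{j+1}$-Lipschitz. Let
$f_j$ be a $2^{j+1}$-Lipschitz extension of it to $X$, with $f_j:=0$ if $U_j=X$. By (F1),
$g_{f_j}\le2^{j+1}$ a.e., and $g_{f_j}=g$ a.e.\ outside $U_j$. Hence
\begin{equation}\label{eq:good}
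g_{f_j}\le g\chi_{\{g\le2^{j+1}\}}+2^{j+1}\chi_{U_j}\quad\text{a.e.}
\end{equation}
Moreover, $\Delta(f-f_j)(x,y)\le4(G_j(x)+G_j(y))$ for all $x\ne y$. Indeed, the left-hand
side vanishes if $x,y\notin U_j$. Otherwise it is at most $f^\#(x)+f^\#(y)+2^{j+1}$, and
each of $f^\#(x)$, $f^\#(y)$, $2^j$ is at most $G_j(x)+G_j(y)$. Averaging in $x$ over balls
centered at $y$, and using $G_j\le\M G_j$ a.e., we get
\begin{equation}\label{eq:bad}
(f-f_j)^\#\le C\M G_j\quad\text{a.e.}
\end{equation}

Let $N\in\N$ be large; the constants $C$ below do not depend on $N$ or $j$. Put
$v_j:=\frac1N\sum_{k=N}^{2N-1}f_{j+k}$. A finite sum of distinct powers of $2$ is at most
twice its largest term, so \eqref{eq:good} gives $g_{v_j}^p\le C(2^{(j-N)p}+H_j)$ a.e.,
where
\[
H_j:=g^p\chi_{D_j}+N^{-p}\sum_{k=N}^{2N-1}2^{(j+k)p}\chi_{U_{j+k}},
\qquad D_j:=\{2^{j-N}<g\le2^{j+2N}\}.
\]
Apply \eqref{eq:max} to $v_j$ and \eqref{eq:bad} to each $f-f_{j+k}$. As
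$G_{j+k}\le G_{j+N}$ for $k\ge N$, we obtain
\[
f^\#\le v_j^\#+(f-v_j)^\#\le C2^{j-N}+C(\M H_j)^{1/p}+C\M G_{j+N}\quad\text{a.e.}
\]
For large $N$ the first term on the right is at most $2^j/3$. Then one of the other two
exceeds $2^j/3$ at almost every point of $U_j$, and the weak type inequality gives
\[
a_j\le C\int_XH_j\,d\mu+C2^{j(p-1)}\int_XG_{j+N}\,d\mu .
\]
Since $\int_XG_{j+N}\,d\mu\le\sum_{k\ge N}2^{j+k+1}\mu(U_{j+k})$, it follows that
\begin{equation}\label{eq:rec}
a_j\le C\int_{D_j}g^p\,d\mu+\sum_{k\ge N}c_ka_{j+k},\qquad
c_k:=C\big(N^{-p}\chi_{\{k<2N\}}+2^{k(1-p)}\big).
\end{equation}
Here $\sum_{k\ge N}c_k\le C(N^{1-p}+2^{N(1-p)})$. Because $p>1$, we can fix $N$ so large
that this is at most $1/2$.

Let $S_J:=\sum_{|j|\le J}a_j$, which is finite, and sum \eqref{eq:rec} over $|j|\le J$.
Each point lies in at most $3N$ of the sets $D_j$, and $\sum_{|j|\le J}a_{j+k}\le S_J+kA$.
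Thus
\[
S_J\le CN\int_Xg^p\,d\mu+\frac12S_J+A\sum_{k\ge N}kc_k .
\]
The last series converges, so $S_J$ is bounded independently of $J$.
\end{proof}

\begin{proof}[Proof of the upper bound]
We have $f^\#\in L^p(\Om)$, by Lemma~\ref{lem:critical} if $p>1$ and by \eqref{eq:Ls} if
$p=1$. The doubling property gives $\kappa(x,y)\le C_d\kappa(y,x)$ and
\[
\int_{B(y,2t)\setminus B(y,t)}\kappa(x,y)\,d\mu(x)\le C_dt^{-p}\qquad\text{for }t>0 .
\]
Summing over dyadic annuli, we find that
$\int_{X\setminus B(y,r)}\kappa(x,y)\,d\mu(x)\le Cr^{-p}$. In the same way, as $\varphi$ is
nondecreasing, we have for $0\le a<\infty$ that
\begin{align*}
\int_X\delta^p\varphi\Big(\frac{a\,d(x,y)}\delta\Big)\kappa(x,y)\,d\mu(x)
&\le C_d\delta^p\sum_{j\in\Z}2^{-jp}\varphi\Big(\frac{2^{j+1}a}\delta\Big)\\
&\le C\delta^p\int_0^\infty\varphi\Big(\frac{at}\delta\Big)\frac{dt}{t^{1+p}}
\le CC_\varphi a^p .
\end{align*}
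Fix $0<r<\infty$. For almost all pairs with $d(x,y)<r$, inequality \eqref{eq:H} gives
\[
\varphi\Big(\frac{|f(x)-f(y)|}\delta\Big)
\le\varphi\Big(\frac{2f_r^\#(x)\,d(x,y)}\delta\Big)
+\varphi\Big(\frac{2f_r^\#(y)\,d(x,y)}\delta\Big).
\]
We integrate the first term in $y$ first and the second in $x$ first. On the pairs with
$d(x,y)\ge r$ we use the boundedness of $\varphi$. The result is
\[
\Lambda_{p,\delta}(f,\Om)\le CC_\varphi\int_\Om(f_r^\#)^p\,d\mu
+C\,\frac{\delta^p}{r^p}\,\mu(\Om)\sup\varphi .
\]
Let $\delta\to0$ and then $r\to0$. By dominated convergence and \eqref{eq:zero},
\[
\limsup_{\delta\to0}\Lambda_{p,\delta}(f,\Om)\le CC_\varphi\int_\Om(f_0^\#)^p\,d\mu
\le CC_\varphi E_p(f,\Om).\qedhere
\]
\end{proof}

\end{document}
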